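\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\bC}{\mathbb C}
\newcommand{\var}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\begin{document}
\parskip=6pt

\title{\bf A Short Proof of Lempert's Maximum Principle for Metrics\thanks{Mathematics Subject Classification 32L10, 32U05}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lempert proved that a curvature decreasing homomorphism from a hermitian holomorphic Hilbert bundle to a metrized sheaf has logarithmically plurisubharmonic norm. We give a shorter, elementary proof.
\end{abstract}

\section{Introduction}

Suppose two hermitian metrics on a holomorphic line bundle have ordered curvatures. The logarithm of their quotient is then plurisubharmonic, and so an inequality between the metrics propagates from the boundary of a domain to its interior. Lempert showed in \cite{L1} that the same happens in arbitrary rank, finite or infinite. The purpose of this note is to simplify his proof.

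His main result, \cite[Theorem 2.4]{L1}, concerns homomorphisms into a sheaf whose metric need be neither smooth nor hermitian. We recall it in section 2, as Theorem 2.3, and prove it in this generality in section 3. For Hilbert bundles it reads as follows.

\begin{theorem}
Let $(E,h)$ and $(E',h')$ be holomorphic Hilbert bundles over a complex manifold $S$, with hermitian metrics of class $C^2$ and curvature operators $R,R'$. Suppose a holomorphic homomorphism $A:E\to E'$ satisfies
\begin{equation}\label{hyp}
\frac{h'(R'(\xi,\bar\xi)Av,Av)}{h'(Av,Av)}\le\frac{h(R(\xi,\bar\xi)v,v)}{h(v,v)}
\end{equation}
whenever $s\in S$, $\xi\in T^{1,0}_sS$, $v\in E_s$, and $Av\ne0$. Then the logarithm of the pointwise operator norm $\|A\|$ is plurisubharmonic. In particular, $\|A\|$ obeys the maximum principle.
\end{theorem}

As Lempert records in \cite{L2,L3}, the finite rank case goes back to Coifman and Semmes \cite{CS}. Berndtsson treated the case when one of the metrics is flat, and used it in his proof of the openness conjecture; see \cite{B} and \cite[Lemma 8.11]{BK}.

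The difficulty in infinite rank is that the operator norm need not be attained. To get around it, the proof in \cite{L1} constructs sections that are parallel at a point $s_0$, and estimates them and their covariant derivatives to first order, uniformly. It then adds a correction $C|s-s_0|^4$ and applies a subharmonicity theorem of Saks \cite{S}. Almost extremal sections next yield a mean value inequality for $\log\|A\|$ with error $O(r^4)$, and a second application of Saks's theorem removes the error.

We use instead the following observation. In \emph{any} holomorphic trivialization of $E$, with connection form $\theta$, the function $\log\|A\|^2$ is a supremum of functions whose Levi forms are $\ge-\|\theta\|^2$. Now $\|A\|$ does not depend on the trivialization, while $\theta$ can be made to vanish at any one point. Hence $\log\|A\|^2+\var|s|^2$ is locally a supremum of plurisubharmonic functions, and that proves the theorem. The continuity of $\theta$ takes the place of all the estimates, and no extremal or almost extremal vector has to be chosen. Of Saks's criterion only the trivial case of strict inequality is needed, and we prove it on the spot.

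The ingredients themselves are not new. The curvature formula and the normalization $\theta(s_0)=0$ are standard, and the sections that are constant in our trivialization are those of \cite{L1}. The argument in Lemma 2.1 is the classical one behind Saks's criterion, cf.\ \cite[Lemma 2.2]{L2}. Our contribution is the shorter way from these to the theorem.

\section{Metrics and Curvature}

The definitions in this section follow \cite{L1}. Manifolds are finite dimensional, and plurisubharmonic functions are allowed to be identically $-\infty$.

For a real function $u$, continuous near $z_0\in\bC$, let
\[
\Lambda u(z_0)=\limsup_{r\to0}\,r^{-2}\Big(\int_0^1u(z_0+re^{2\pi i\tau})\,d\tau-u(z_0)\Big).
\]
If $u$ is continuous near a point $s$ of a complex manifold $S$ and $\xi\in T^{1,0}_sS$, let $\xi\bar\xi u=\inf_f\Lambda(u\circ f)(0)$, where $f$ ranges over holomorphic germs $(\bC,0)\to(S,s)$ with $f'(0)=\xi$. For $g\in C^2$, Taylor's formula shows that the upper limit in $\Lambda(g\circ f)(0)$ is a limit, equal to the Levi form $\partial\bar\partial g(\xi,\bar\xi)$ for every such $f$. Therefore
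\begin{equation}\label{add}
\xi\bar\xi(u+g)=\xi\bar\xi u+\xi\bar\xi g,\qquad g\in C^2.
\end{equation}

\begin{lemma}
Let $U\subset\bC^n$ be open and $u:U\to[-\infty,\infty)$ continuous. If $\xi\bar\xi u>0$ for all $\xi\neq0$ at all points where $u$ is finite, then $u$ is plurisubharmonic.
\end{lemma}

\begin{proof}
Restrict $u$ to a closed disc in a complex line. Let $H$ be continuous on the disc, harmonic inside, and $\ge u$ on the boundary. If $u-H$ were positive somewhere, it would have a finite maximum at an interior point. There $\Lambda u=\Lambda(u-H)\le0$, contrary to the assumption. Thus $u\le H$.
\end{proof}

A \emph{metric} $p$ on a sheaf $\cF\to S$ of $\cO$-modules assigns to each local section $\varphi$ a continuous function $p(\varphi)\ge0$, compatibly with restrictions. One requires
\[
p(\varphi+\psi)\le p(\varphi)+p(\psi),\qquad p(f\varphi)=|f|p(\varphi)\quad(f\in\cO),
\]
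and that $p(\varphi)\equiv0$ only if $\varphi=0$. Let $\mathfrak m_s\subset\cO_s$ be the maximal ideal, and write $\varphi^s$ for the class of $\varphi$ in $\cF^s=\cF_s/\mathfrak m_s\cF_s$. Then $p^s(\varphi^s)=p(\varphi)(s)$ is a well defined seminorm on $\cF^s$. The \emph{Griffiths curvature} of $p$ is
\begin{equation}\label{K}
K_\xi(v)=-\inf\{\xi\bar\xi\log p(\varphi)^2:\ \varphi\in\cF_s,\ \varphi^s=v\}\in[-\infty,\infty],
\end{equation}
for $\xi\in T^{1,0}_sS$ and $v\in\cF^s$ with $p^s(v)\ne0$.

If $(\cF',p')$ is another metrized sheaf, an $\cO$-linear $\alpha:\cF\to\cF'$ induces linear maps $\alpha^s:\cF^s\to\cF'^s$. Put
\[
\|\alpha\|(s)=\inf\{a\ge0:\ p'^s(\alpha^sv)\le a\,p^s(v)\text{ for all }v\in\cF^s\}.
\]
We call $\alpha$ a \emph{homomorphism} $(\cF,p)\to(\cF',p')$ if $\|\alpha\|$ is finite and continuous.

Now let $\cF$ be the sheaf of holomorphic sections of a holomorphic Hilbert bundle $E\to S$ with a hermitian metric $h$ of class $C^2$, and let $p(\varphi)=h(\varphi,\varphi)^{1/2}$. Power series expansion identifies $\cF^s$ with $E_s$. Over a small coordinate neighborhood $U\subset\bC^n$ we can trivialize, $E|U=U\times W$, with $(W,\langle\ ,\ \rangle)$ a Hilbert space. Then $h(v,w)=\langle Pv,w\rangle$, where $P:U\to\operatorname{End}W$ is $C^2$ in the operator norm and has positive invertible values. Regard $\xi\in\bC^n$ as a constant $(1,0)$ vector field. The connection form, the Chern connection, and the curvature operator are given by
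\[
\theta_\xi=P^{-1}\xi P,\qquad\nabla_\xi=\xi+\theta_\xi,\quad\nabla_{\bar\xi}=\bar\xi,\qquad R(\xi,\bar\xi)=[\nabla_\xi,\nabla_{\bar\xi}]=-\bar\xi\theta_\xi.
\]
We write $\|\theta_\xi\|$ for the operator norm with respect to $h$, a continuous function of $(s,\xi)$.

Given $s_0\in U$, the holomorphic function $G(s)=\id-\theta_{s-s_0}(s_0)$ is invertible near $s_0$. Changing the trivialization by $G$ replaces $P$ by $G^*PG$, and so $\theta_\xi$ by $G^{-1}(\xi G+\theta_\xi G)$, which vanishes at $s_0$. A trivialization with $\theta(s_0)=0$ is called \emph{normal} at $s_0$.

\begin{lemma}
The Griffiths curvature of $h$ is $K_\xi(v)=h(R(\xi,\bar\xi)v,v)/h(v,v)$. In any holomorphic trivialization, each constant section $w\ne0$ satisfies
\begin{equation}\label{const}
\xi\bar\xi\log p(w)^2\le-K_\xi(w)+\|\theta_\xi\|^2.
\end{equation}
\end{lemma}

\begin{proof}
If $\varphi$ is a holomorphic section, differentiating $\langle P\varphi,\varphi\rangle$ gives
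\[
\xi h(\varphi,\varphi)=h(\nabla_\xi\varphi,\varphi),\qquad
\bar\xi\xi h(\varphi,\varphi)=-h(R(\xi,\bar\xi)\varphi,\varphi)+p(\nabla_\xi\varphi)^2.
\]
Hence, where $\varphi\ne0$,
\[
\xi\bar\xi\log p(\varphi)^2=-\frac{h(R(\xi,\bar\xi)\varphi,\varphi)}{h(\varphi,\varphi)}
+\Big\{\frac{p(\nabla_\xi\varphi)^2}{p(\varphi)^2}-\frac{|h(\nabla_\xi\varphi,\varphi)|^2}{p(\varphi)^4}\Big\}.
\]
The term in braces is $\ge0$ by the Cauchy--Schwarz inequality, and for $\varphi=Gv$ it vanishes at $s_0$. This computes the infimum in \eqref{K}. For $\varphi=w$ we have $\nabla_\xi\varphi=\theta_\xi w$, so the term in braces is $\le\|\theta_\xi\|^2$.
\end{proof}

Here is the general theorem.

\begin{theorem}[Lempert]
Let $(\cF,p)$ be the sheaf of holomorphic sections of a holomorphic Hilbert bundle $E\to S$ with a hermitian metric of class $C^2$, and let $(\cF',p')$ be any metrized sheaf of $\cO$-modules over $S$. Denote their Griffiths curvatures by $K,K'$. If a homomorphism $\alpha:(\cF,p)\to(\cF',p')$ satisfies
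\begin{equation}\label{dec}
K'_\xi(\alpha^sv)\le K_\xi(v)
\end{equation}
whenever $s\in S$, $\xi\in T^{1,0}_sS$, $v\in\cF^s$, and $p'^s(\alpha^sv)\ne0$, then $\log\|\alpha\|$ is plurisubharmonic.
\end{theorem}

Theorem 1.1 is a special case. Indeed, in local trivializations $\|A\|$ is the norm of $P'^{1/2}AP^{-1/2}:W\to W'$, hence continuous, and Lemma 2.2 turns \eqref{hyp} into \eqref{dec}.

\section{The proof of Theorem 2.3}

The statement is local, so let $S\subset\bC^n$ be open. Fix $\var>0$ and put
\[
u=\log\|\alpha\|^2+\var|s|^2.
\]
It suffices to show that $u$ is plurisubharmonic near each $s_0\in S$. For then it is so on all of $S$, and we can let $\var\searrow0$.

Choose a trivialization $E|U=U\times W$ that is normal at $s_0$. Since $\theta$ is continuous, after shrinking $U$ we have $\|\theta_\xi\|^2<\var|\xi|^2$ on $U$ for all $\xi\ne0$. View each nonzero $w\in W$ as a constant section, and define a continuous function $U\to[-\infty,\infty)$ by
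\[
u_w=\log p'(\alpha w)^2-\log p(w)^2+\var|s|^2.
\]
The last two terms are $C^2$. At any $s\in U$ where $u_w$ is finite, and for $\xi\ne0$, we apply \eqref{add}, the definition \eqref{K} of $K'$, and \eqref{const}, and then \eqref{dec}:
\[
\xi\bar\xi u_w\ge-K'_\xi(\alpha^sw)+K_\xi(w)-\|\theta_\xi\|^2+\var|\xi|^2>0.
\]
(Note that $K_\xi(w)$ is finite.) By Lemma 2.1 every $u_w$ is plurisubharmonic on $U$. The constant sections fill each fiber of $E|U$, so $u=\sup_wu_w$ there. Thus $u$ inherits the submean value inequality from the $u_w$. Being continuous, it is plurisubharmonic on $U$. \qed

The proof shows how little of the Hilbert bundle is needed. Let $(\cF,p)$ be an arbitrary metrized sheaf over an open $S\subset\bC^n$. Suppose that for each $\var>0$ each point has a neighborhood $U$ and a family $\Phi\subset\cF(U)$ with the following properties. For $\varphi\in\Phi$ the function $p(\varphi)$ is positive and $C^2$, and
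\[
\xi\bar\xi\log p(\varphi)^2<-K_\xi(\varphi^s)+\var|\xi|^2,\qquad s\in U,\quad\xi\ne0;
\]
and for each $s\in U$ the classes $\varphi^s$, $\varphi\in\Phi$, are dense in $(\cF^s,p^s)$. Then Theorem 2.3 holds for $(\cF,p)$, by the same argument with $\Phi$ in place of the constant sections.

\begin{thebibliography}{BK}

\bibitem[BK]{BK} R.~Berman, J.~Keller, Bergman geodesics. In: Complex Monge--Amp\`ere equations and geodesics in the space of K\"ahler metrics, Lecture Notes in Math.\ 2038, Springer, Heidelberg, 2012, 283--302.

\bibitem[B]{B} B.~Berndtsson, The openness conjecture for plurisubharmonic functions. arXiv:1305.5781.

\bibitem[CS]{CS} R.~R.~Coifman, S.~Semmes, Interpolation of Banach spaces, Perron processes, and Yang--Mills. Amer.\ J.\ Math.\ 115 (1993) 243--278.

\bibitem[L1]{L1} L.~Lempert, A maximum principle for Hermitian (and other) metrics. Proc.\ Amer.\ Math.\ Soc.\ 143 (2015) 2193--2200; arXiv:1309.2972.

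\bibitem[L2]{L2} L.~Lempert, Extrapolation, a technique to estimate. arXiv:1507.06216.

\bibitem[L3]{L3} L.~Lempert, Noncommutative potential theory. arXiv:1610.03523.

\bibitem[S]{S} S.~Saks, On subharmonic functions. Acta Litt.\ Sci.\ Szeged 5 (1932) 187--193.

\end{thebibliography}
\end{document}
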